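\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[Local vanishing and the smallest lc centre]{Local vanishing and the smallest lc centre over a formal power series ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sfa}{\mathsf{a}}
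\newcommand{\rd}[1]{\lfloor{#1}\rfloor}
\newcommand{\agl}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\begin{abstract}
Kawakita proved that the smallest lc centre exists and is normal on a non-singular $3$-fold over a formal power series ring. We give a short proof in every dimension, by deriving local vanishing over such a ring directly from local vanishing on affine space. We also reprove his connectedness theorem and his ACC for minimal log discrepancies greater than $1$.
\end{abstract}

\maketitle

\section{Introduction}
On a variety in characteristic zero, the basic properties of lc centres follow quickly from the Kawamata--Viehweg vanishing theorem. Kawakita \cite{K15} needed these properties over $R=K[[x_1,\ldots,x_d]]$, where $K$ is a field of characteristic zero. He stated the vanishing there as a conjecture and found a way round it in dimension $3$. Murayama \cite{Mu25} later settled the conjecture as part of a much more general theorem, using noetherian approximation, duality, a limit theorem for local cohomology and Zariski--Riemann spaces.

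We show that the case needed for lc centres has a short direct proof. In this paper a \textit{regular scheme} is always integral, separated, excellent and defined over $\bQ$. The non-singular $R$-varieties of \cite{K15} are examples.

\begin{theorem}[local vanishing]\label{thm:vanishing}
Let $g\colon W\to X$ be a log resolution of an $\bR$-ideal $\fa$ on a regular scheme $X$, and $A$ the $\bR$-divisor on $W$ defined by $\fa$. Then $R^ig_*\cO_W(K_{W/X}-\rd{A})=0$ for $i\ge1$.
\end{theorem}

From it we obtain the main theorem of \cite{K15}, Theorem 1.2 there, without the restriction to dimension $3$.

\begin{theorem}\label{thm:centre}
Let $P\in(X,\fa)$ be a germ of a pair on a regular scheme which is lc and not klt. Then one of the lc centres through $P$ is contained in all the others, and it is normal.
\end{theorem}

The idea is to read the Skoda complex backwards. Its exactness is usually deduced from local vanishing. Conversely, Serre vanishing shows that a suitable Skoda complex computes the higher direct images in Theorem \ref{thm:vanishing}. Over $R$, with maximal ideal $\fm$, we write this complex as a decreasing intersection of similar complexes attached to $\fm$-primary ideals. These come from $\bA^d_K$ and are therefore exact, and their intersection is exact because $R$ is complete. Beyond general facts on schemes, the proofs of Theorems \ref{thm:vanishing} and \ref{thm:centre} use only resolution of singularities and the classical vanishing on $\bA^d_K$.

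As far as we know this proof of Theorem \ref{thm:vanishing} is new, but its ingredients are not. The Skoda complex goes back to Lipman \cite{Lp94} and Ein and Lazarsfeld \cite{EL99}; see \cite[9.6.C]{Lz04}. Exact complexes built from inclusions of multiplier ideals appear in the work of Jow and Miller \cite{JoM08}. Approximation by $\fm$-primary ideals was used by de Fernex and Musta\c{t}\u{a} \cite{dFM09} for lc thresholds, by Jonsson and Musta\c{t}\u{a} \cite[Appendix A]{JM12} for the restriction and subadditivity theorems, and by Kawakita \cite{K15} for non-klt loci. The passage from vanishing to connectedness and normality follows the classical arguments of Shokurov and Koll\'ar \cite[Theorem 17.4]{Kl92} and Kawamata \cite[Theorem 1.6]{Km97}.

Theorem \ref{thm:centre} was motivated by the following case \cite[Theorem 1.3]{K15} of the ascending chain condition (ACC) for minimal log discrepancies.

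\begin{theorem}\label{thm:acc}
Let $I\subset(0,\infty)$ and $J\subset(1,3]$ satisfy the descending chain condition. Consider all germs $P\in(X,\fa=\prod_j\fa_j^{r_j})$ on non-singular $3$-folds over an algebraically closed field $k$ of characteristic zero, such that every $\fa_j$ is non-trivial at $P$, every $r_j$ is in $I$, and $\mld_P(X,\fa)\in J$. Then only finitely many numbers occur as $r_j$ or as $\mld_P(X,\fa)$.
\end{theorem}

We keep Kawakita's strategy of generic limits for this application. Its longest step, the plt case \cite[Theorem 5.3]{K15}, is replaced by the short Proposition \ref{prp:dichotomy}, which is all that is needed here. The ACC on non-singular $3$-folds has since been completed in \cite{K23}, which we do not use.

Section \ref{sec:sing} fixes the notation. Section \ref{sec:centre} proves Theorems \ref{thm:vanishing} and \ref{thm:centre}, together with a stronger form of the connectedness theorem \cite[Theorem 3.1]{K15}. Section \ref{sec:acc} proves Theorem \ref{thm:acc}. No result of \cite{K15} or \cite{Mu25} is assumed.

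\section{Singularities}\label{sec:sing}
We follow \cite[Section 2]{dFM09} for the foundations. Let $X$ be a regular scheme. When $X$ is affine, we identify sheaves on it with modules.

An \textit{$\bR$-ideal} $\fa=\prod_j\fa_j^{r_j}$ is a finite formal product of non-zero ideal sheaves with real exponents $r_j\ge0$. For a proper birational morphism $Y\to X$ of regular schemes, $K_{Y/X}$ is the effective exceptional divisor given by the $0$-th Fitting ideal of $\Omega_{Y/X}$. If $\fa_j\cO_Y=\cO_Y(-A_j)$ for all $j$, we say that $\fa$ \textit{defines} the $\bR$-divisor $\sum_jr_jA_j$. A prime divisor $E$ on such a $Y$ is a \textit{divisor over} $X$, its image is its \textit{centre}, and its \textit{log discrepancy} is
\[
a_E(X,\fa)=a_E(X)-\ord_E\fa,\qquad a_E(X)=1+\ord_EK_{Y/X},
\]
where $\ord_E\fa=\sum_jr_j\ord_E\fa_j$. An $\bR$-divisor $\Delta$ on $X$ may be included in the data, in which case $\ord_E\Delta$ is also subtracted. The pair $(X,\fa)$ is \textit{lc} (resp.\ \textit{klt}) if all log discrepancies are non-negative (resp.\ positive). An \textit{lc centre} of an lc pair is the centre of a divisor of log discrepancy zero. The infimum of the log discrepancies of the divisors centred at a closed point $P$ is $\mld_P(X,\fa)$.

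A \textit{log resolution} of $\fa$ is a projective birational morphism $g\colon W\to X$ from a regular scheme, on which the $\fa_j$ define divisors whose union with $K_{W/X}$ has simple normal crossing (snc) support. By Hironaka and Temkin \cite{T08}, there is one dominating any given proper birational morphism. Its base change to $\Spec\widehat{\cO_{X,P}}$ is a log resolution whose relative canonical divisor is the pull-back of $K_{W/X}$ \cite[proof of Proposition 2.7]{dFM09}. In particular, completion preserves log canonicity and $\mld_P$.

Suppose that $X$ is affine. The \textit{multiplier ideal} of $\fa$ is
\[
\cJ(\fa)=\{u\in\cO_X\mid\ord_Eu+a_E(X,\fa)>0\text{ for every divisor $E$ over $X$}\}.
\]

\begin{lemma}\label{lem:multiplier}
Let $W\to X$ be a log resolution of $\fa$, on which $\fa$ defines $A$. Let $\fb$ be an ideal with $\fb\cO_W=\cO_W(-B)$, where $B$ need not be snc. Then
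\[
\cJ(\fa\fb)=H^0(W,\cO_W(K_{W/X}-\rd{A}-B)).
\]
\end{lemma}

\begin{proof}
The right-hand side lies in $H^0(\cO_W(K_{W/X}))=\cO_X$, and it consists of those $u$ which satisfy the defining inequality of $\cJ(\fa\fb)$ for the prime divisors on $W$. For an arbitrary $E$ and $u\ne0$, we have
\begin{equation}\label{eqn:snc}
\ord_Eu+a_E(X,\fa\fb)=a_E(W,A-\rd{A})+\ord_E(\divi u+K_{W/X}-\rd{A}-B).
\end{equation}
The first term on the right is positive, since an snc divisor with coefficients less than $1$ is klt. Thus the inequalities on $W$ imply all the others.
\end{proof}

Now suppose that $X$ is local of positive dimension, with closed point $P$ and maximal ideal $\fm$. For an $\bR$-ideal $\fc=\prod_j\fc_j^{s_j}$, we set $\fc\agl{l}=\prod_j(\fc_j+\fm^l)^{s_j}$. The number $\ord_E\fc\agl{l}$ is non-decreasing in $l$ and at most $\ord_E\fc$. If $E$ is centred at $P$, then
\begin{equation}\label{eqn:truncate}
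\ord_E\fc\agl{l}=\ord_E\fc\qquad\text{for }l\ge\max_j\ord_E\fc_j.
\end{equation}
The next standard lemma moves a divisor to $P$ (cf.\ \cite[Lemma 2.6]{dFM09}).

\begin{lemma}\label{lem:move}
Let $0\ne u\in\cO_X$ and set $\varphi(E)=\ord_Eu+a_E(X,\fc)$. If $\varphi(F)<0$ for some $F$, then $\varphi(E)<0$ for some $E$ centred at $P$. In particular, $(X,\fc)$ is lc if $\mld_P(X,\fc)\ge0$.
\end{lemma}

\begin{proof}
We may assume that $F$ is not centred at $P$. Realise $F$ on a log resolution of $\fc\cdot(u)\cdot\fm$. The fibre over $P$ is a divisor, and by properness $F$ meets one of its components $E_0$. Inductively, let $E_{i+1}$ be obtained by blowing up a component of the intersection of $E_i$ with the strict transform of $F$. Then $E_i$ is centred at $P$ and $\varphi(E_i)=\varphi(E_0)+i\varphi(F)$, which is negative for large $i$.
\end{proof}

The only Kodaira-type vanishing that we quote is the following case of the Kawamata--Viehweg theorem.

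\begin{theorem}[{\cite[Theorem 1-2-3]{KMM87}, \cite[Theorem 9.4.17]{Lz04}}]\label{thm:classical}
Theorem \textup{\ref{thm:vanishing}} holds for $X=\bA^d_K$, where $K$ is a field of characteristic zero.
\end{theorem}

It is usually stated for rational exponents over an algebraically closed field. This is no restriction, since a small increase of the exponents preserves $\rd{A}$ and cohomology commutes with field extension.

\section{The smallest lc centre}\label{sec:centre}
\subsection{A vanishing theorem}
Let $X=\Spec R$ with $R=K[[x_1,\ldots,x_d]]$ and $d\ge1$. Take an $\bR$-ideal $\fa=\prod_j\fa_j^{r_j}$, non-zero ideals $\fb_1,\ldots,\fb_n$ with sum $\fb$, and a real number $t>0$. For $S\subset\{1,\ldots,n\}$, consider the formal product
\[
\fc_S=\fa\cdot\fb^{|S|}\cdot\prod_{i\notin S}\fb_i.
\]
Since $\fb_i\subset\fb$, the ideal $\cJ(\fc_S^t)$ grows with $S$. Hence the modules
\[
C^p=\bigoplus_{|S|=p}\cJ(\fc_S^t)\,e_S\subset\textstyle\bigwedge^pR^n,
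\]
where the $e_S$ form the standard basis, are a complex under the differential $(e_1+\cdots+e_n)\wedge{}$. We denote it by $C(\fa;\fb_1,\ldots,\fb_n;t)$. Note that the differential does not depend on the ideals.

Let $W\to X$ be a proper birational morphism from a regular scheme on which all $\fa_j$, all $\fb_i$ and $\fb$ are invertible, and let $D_S$ be the $\bR$-divisor defined by $\fc_S$. With the same differential, we have a complex $\cL^\bullet$ of sheaves
\[
\cL^p=\bigoplus_{|S|=p}\cO_W(K_{W/X}-\rd{tD_S})\,e_S.
\]

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item[(i)]
The complex $\cL^\bullet$ is exact.
\item[(ii)]
If all $\fa_j$ and $\fb_i$ contain a power of $\fm$, then $C(\fa;\fb_1,\ldots,\fb_n;t)$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near any point of $W$, the invertible ideal $\fb\cO_W=\sum_i\fb_i\cO_W$ equals some $\fb_i\cO_W$. There $D_S=D_{S\cup\{i\}}$ for all $S$, so contraction with the dual basis vector $e_i^*$ preserves $\cL^\bullet$. It is a homotopy from the identity to zero.

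(ii) The ideals are extended from $K[x_1,\ldots,x_d]$. Take as $W$ the base change of a log resolution over $\bA^d_K$ of all $\fa_j$, $\fb_i$ and $\fb$. By Theorem \ref{thm:classical} and flat base change, every $\cL^p$ is acyclic. Thus $H^0(\cL^\bullet)$ is exact by (i), and it is the complex in question by Lemma \ref{lem:multiplier}.
\end{proof}

Two lemmas remove the assumption in (ii). The first is a version of the approximation in \cite[Appendix A]{JM12}, and the second is a form of Chevalley's lemma on complete local rings.

\begin{lemma}\label{lem:approx}
Let $\fc$ be an $\bR$-ideal on $X$. For every $t>1$ sufficiently close to $1$, the decreasing sequence of ideals $\cJ(\fc\agl{l}^t)$ has intersection $\cJ(\fc)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:multiplier}, $\cJ(\fc)=\cJ(\fc^t)$ for $t>1$ close to $1$, and this ideal lies in every $\cJ(\fc\agl{l}^t)$. If $u\in R\setminus\cJ(\fc)$, then $\ord_Fu+a_F(X,\fc)\le0$ for some $F$. This forces $\ord_F\fc>0$, so $\ord_Fu+a_F(X,\fc^t)<0$. By Lemma \ref{lem:move}, the last inequality also holds for a divisor centred at $P$. Then $u\notin\cJ(\fc\agl{l}^t)$ for large $l$ by (\ref{eqn:truncate}).
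\end{proof}

\begin{lemma}\label{lem:chevalley}
Let $C_1\supset C_2\supset\cdots$ be exact subcomplexes of a complex of finitely generated $R$-modules. Then $\bigcap_lC_l$ is exact.
\end{lemma}

\begin{proof}
Let $z$ be a cocycle of degree $p$ in $\bigcap_lC_l$, and set $M=C_1^{p-1}$. The sets $T_l=\{y\in C_l^{p-1}\mid dy=z\}$ form a decreasing sequence of cosets of submodules of $M$. Since $M/\fm^qM$ has finite length, the image of $T_l$ in it is a fixed non-empty set $U_q$ for all large $l$. The maps $U_{q+1}\to U_q$ are surjective and $M$ is complete, so some $y\in M$ has its image in $U_q$ for every $q$. By Krull's intersection theorem, $y\in\bigcap_q(T_l+\fm^qM)=T_l$ for every $l$.
\end{proof}

\begin{proposition}\label{prp:exact}
The complex $C(\fa;\fb_1,\ldots,\fb_n;1)$ is always exact.
\end{proposition}

\begin{proof}
Choose $t>1$ for which Lemma \ref{lem:approx} applies to all the finitely many $\fc_S$. The complex
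\[
C_l=C(\fa\agl{l};\fb_1+\fm^l,\ldots,\fb_n+\fm^l;t)
\]
is exact by Lemma \ref{lem:exact}(ii). Since $\sum_i(\fb_i+\fm^l)=\fb+\fm^l$, its summands are the ideals $\cJ(\fc_S\agl{l}^t)$. Thus the $C_l$ decrease to $C(\fa;\fb_1,\ldots,\fb_n;1)$, and Lemma \ref{lem:chevalley} applies.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:vanishing}}]
By flat base change to the completed local rings of $X$ and Cohen's structure theorem, we may assume that $X=\Spec R$. Set $\cL=\cO_W(K_{W/X}-\rd{A})$. By Serre vanishing, there is a very ample sheaf $\cH$ on $W$ such that $\cL\otimes\cH^{\otimes p}$ is acyclic for all $p\ge1$. Embed $\cH$ in the sheaf of rational functions. As $g$ is birational, $H^0(\cH)$ is a fractional ideal of $R$. After clearing denominators, we have $\cH=\fb\cO_W$ for an ideal $\fb=(f_1,\ldots,f_n)$ with all $f_i\ne0$.

Form $\cL^\bullet$ on $W$ with $\fb_i=(f_i)$ and $t=1$. The summand indexed by $S$ is $(\prod_{i\notin S}f_i)\,\fb^{|S|}\cL\simeq\cL\otimes\cH^{\otimes|S|}$. So Lemma \ref{lem:exact}(i) says that $\cL^1\to\cdots\to\cL^n$ is an acyclic resolution of $\cL^0\simeq\cL$. Hence for $i\ge1$, the module $H^i(W,\cL)$ is the cohomology of $H^0(\cL^\bullet)$ in degree $i+1$. By Lemma \ref{lem:multiplier}, $H^0(\cL^\bullet)=C(\fa;\fb_1,\ldots,\fb_n;1)$, which is exact by Proposition \ref{prp:exact}.
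\end{proof}

\subsection{A connectedness theorem}
Let $X$ be a local regular scheme with closed point $P$, and $g\colon W\to X$ a log resolution of $\fa$. Write
\[
K_{W/X}-\rd{A}=G-F
\]
with effective divisors $G$ and $F$ having no common component. By (\ref{eqn:snc}), $\Supp F$ is the union of the centres on $W$ of the divisors $E$ with $a_E(X,\fa)\le0$.

\begin{lemma}\label{lem:surject}
The map $\cO_X\to H^0(F,\cO_F)$ is surjective.
\end{lemma}

\begin{proof}
Since $0\le G\le K_{W/X}$, we have $H^0(\cO_W(G))=\cO_X$. By Theorem \ref{thm:vanishing}, it surjects onto $H^0(\cO_F(G))$. This surjection factors through the map $H^0(\cO_F)\to H^0(\cO_F(G))$, which is injective because $F$ and $G$ have no common component.
\end{proof}

This lemma is all that Theorem \ref{thm:centre} requires. It also gives \cite[Theorem 3.1]{K15}, without the hypothesis made there that $f$ is an isomorphism outside $P$.

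\begin{theorem}\label{thm:connect}
Let $f\colon Y\to X$ be a proper birational morphism of regular schemes, $P\in X$ a closed point and $\fa$ an $\bR$-ideal on $X$. Let $\Delta$ be an $\bR$-divisor on $Y$ such that $f_*\Delta\ge0$ and $-(K_{Y/X}+\Delta)$ is $f$-nef. Let $N$ be the union of the centres on $Y$ of all $E$ with $a_E(Y,\Delta,\fa\cO_Y)\le0$. Then $N\cap f^{-1}(P)$ is connected.
\end{theorem}

\begin{proof}
Localise $X$ at $P$ and set $D=K_{Y/X}+\Delta$. Then $f_*D\ge0$ and $a_E(Y,\Delta,\fa\cO_Y)=a_E(X,\fa)-\ord_ED$. We may replace $Y$ with a higher model and $D$ with its pull-back, since the new $N$ maps onto the old one. So we assume that $f$ is projective. As in the proof of Theorem \ref{thm:vanishing}, there is a divisor $B\ge0$ with $-B$ ample.

For $\varepsilon>0$, the divisor $-(D+\varepsilon B)$ is ample. Hence there are $\bQ$-divisors $D'\ge D$, supported in $\Supp D\cup\Supp B$ and arbitrarily close to $D$, with $-D'$ ample. Replacing $D$ with such a $D'$ preserves the round-down on a fixed log resolution, and so preserves $N$. For sufficiently divisible $n$, the sheaf $\cO_Y(-nD')$ is generated by $\fd=H^0(\cO_Y(-nD'))$, which is an ideal of $\cO_X$ as $f_*D'\ge0$. Replacing $\fa$ with $\fa\fd^{1/n}$, we may therefore assume that $D=0$.

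Take $W$ dominating $Y$. Then $N\cap f^{-1}(P)$ is the image of $F\cap g^{-1}(P)$. By Lemma \ref{lem:surject}, the finite part of the Stein factorisation of $F\to X$ is a closed immersion, so $F\cap g^{-1}(P)$ is connected.
\end{proof}

\subsection{Existence and normality}
We prove the two assertions at once.

\begin{proof}[Proof of Theorem \textup{\ref{thm:centre}}]
Localise $X$ at $P$. Every lc centre contains a minimal one. Let $Z_1$ and $Z_2$ be minimal lc centres, possibly equal, and let $Z=Z_1\cup Z_2$ with reduced ideal $\cI$. It suffices to show that $\cO_Z$ is integrally closed in its total ring of fractions. Indeed, a local ring has no non-trivial idempotents, so this forces $Z_1=Z_2$, and $Z$ is normal.

We make the usual perturbation, as in \cite[Proposition 3.8]{K15}. Choose divisors $E_i$ of log discrepancy zero centred at $Z_i$, and an integer $l\ge1$ with $l\ge\ord_{E_i}\fa_j$ for all $i$, $j$. Replace each $\fa_j$ with $\fa_j+\cI^l$. No log discrepancy decreases, those of $E_1$ and $E_2$ remain zero, and $\fa$ becomes trivial outside $Z$. By minimality, $Z_1$ and $Z_2$ are now the only lc centres.

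Since the pair is lc, $F$ is a reduced snc divisor, and $g(F)=Z$. Thus Lemma \ref{lem:surject} gives $\cO_Z=H^0(\cO_F)$. Let $V$ be a component of $F$, or a component of the intersection of two components of $F$. Then $V$, or the divisor obtained by blowing it up, has log discrepancy zero. So $g(V)$ is $Z_1$ or $Z_2$.

Let $u/v$ be integral over $\cO_Z$, where $u,v\in\cO_Z$ and $v$ is a non-zero-divisor. Then $v$ is a unit at the generic point of every $V$. Hence $u/v$ is a rational function on $F$, regular at each singular point of $F$ of codimension $1$. At the other points of codimension $1$, the local ring of $F$ is a discrete valuation ring, which contains $u/v$ by integrality. As $F$ is Cohen--Macaulay, we conclude that $u/v\in H^0(\cO_F)=\cO_Z$.
\end{proof}

\section{The ACC for minimal log discrepancies}\label{sec:acc}
\subsection{The threefold case}
We shall apply the following to a generic limit.

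\begin{proposition}\label{prp:dichotomy}
Let $\fa$ be an $\bR$-ideal on $X=\Spec K[[x_1,x_2,x_3]]$ with $M=\mld_P(X,\fa)>1$. Then $(X,\fa)$ is klt or $(X,\fa\fm^M)$ is lc.
\end{proposition}

We use inversion of adjunction \cite[Theorem 0.1]{EMY03} in this form. Let $D$ be a hyperplane through the origin of $\bA^d_K$, $d\ge2$, on which no factor of an $\bR$-ideal $\fc$ vanishes identically. If $(D,\fc|_D)$ is lc at the origin, then so is $(\bA^d_K,D,\fc)$. It is stated over $\mathbb{C}$, and holds over $K$ since log canonicity is invariant under field extension.

\begin{lemma}\label{lem:line}
Let $X=\Spec K[[x_1,\ldots,x_d]]$. If the restriction of an $\bR$-ideal $\fc$ to the line $x_1=\cdots=x_{d-1}=0$ has order at most $1$ at $P$, then $(X,(x_1\cdots x_{d-1})\cdot\fc)$ is lc.
\end{lemma}

\begin{proof}
Each $\fc\agl{l}$ satisfies the hypothesis and comes from $\bA^d_K$, so it satisfies the conclusion by $d-1$ applications of inversion of adjunction. The assertion for $\fc$ follows from (\ref{eqn:truncate}) and Lemma \ref{lem:move}.
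\end{proof}

The next lemma is \cite[Proposition 6.1]{K15}, and we follow the idea of its proof.

\begin{lemma}\label{lem:curve}
Let $(X,\fa)$ be an lc pair on a local regular scheme of dimension $3$ with closed point $P$. If it has an lc centre $C$ of dimension $1$, then $\mld_P(X,\fa)\le1$.
\end{lemma}

\begin{proof}
Take $E$ centred at $C$ with $a_E(X,\fa)=0$. We use induction on the positive integer $a_E(X)$. We may assume that $P$ is not an lc centre, so $C$ is regular by Theorem \ref{thm:centre}. Let $\nu>0$ be the order of $\fa$ at the generic point of $C$. Lemma \ref{lem:line}, applied in general coordinates to the completion at that point, shows that $\fa^{1/\nu}$ is lc there. Since $a_E(X,\fa)=0$, we get $\nu\ge1$.

Let $X_1\to X$ be the blow-up along $C$. Its exceptional divisor $E_1=K_{X_1/X}$ is a $\bP^1$-bundle over $C$. Write $\fa_j\cO_{X_1}=\fa'_j\cO_{X_1}(-(\ord_{E_1}\fa_j)E_1)$. Then $\fa'=\cO_{X_1}(-E_1)^{\nu-1}\prod_j(\fa'_j)^{r_j}$ is an $\bR$-ideal, and $(X_1,\fa')$ has the same log discrepancies as $(X,\fa)$.

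If $E=E_1$, then $\nu=2$, and blowing up the fibre over $P$ gives a divisor of log discrepancy at most $1$. Otherwise the centre of $E$ on $X_1$ is a curve finite over $C$, and $a_E(X_1)<a_E(X)$. For a closed point $P_1$ of this curve, induction gives $\mld_P(X,\fa)\le\mld_{P_1}(X_1,\fa')\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prp:dichotomy}}]
The pair is lc by Lemma \ref{lem:move}. Suppose that it is not klt. By $M>1$ and Lemma \ref{lem:curve}, it has an lc centre $S$ which is a surface, so $\ord_S\fa=1$. The blow-up of $P$ gives $\ord_P\fa\le3-M<2$. Hence $S$ has multiplicity $1$, and we may assume that it is defined by $x_1$. Dividing each $\fa_j$ by the highest possible power of $x_1$, we obtain an $\bR$-ideal $\fc$ such that $\fa$ and $(x_1)\cdot\fc$ have the same order along every divisor.

Set $\gamma=\ord_P(\fc|_S)$. For large $N$, the divisor given by the weights $(N,1,1)$ has log discrepancy $(N+2)-N-\gamma$. Thus $M\le2-\gamma$, and in particular $\gamma<1$. After a linear change of $x_2$ and $x_3$, the restriction of $\fc$ to the line $x_1=x_2=0$ has order $\gamma$. By Lemma \ref{lem:line}, $(X,(x_1x_2)\cdot\fc\,\fm^{1-\gamma})$ is lc. Since $x_2\in\fm$, the pair $(X,\fa\fm^{2-\gamma})$ is lc, and so is $(X,\fa\fm^M)$.
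\end{proof}

\subsection{Generic limits}
Let $X=\Spec k[[x_1,x_2,x_3]]$. For an extension $K$ of $k$, let $X_K=\Spec K[[x_1,x_2,x_3]]$, with closed point $P_K$ and maximal ideal $\fm_K$. For an ideal $\fb$, we write $\lct\fb$ for the largest $t$ such that $\fb^t$ is lc. We quote three results.
\begin{enumerate}
\item[(a)]
(\cite[Section 4]{dFEM10}, \cite[Proposition 3.2(ii)]{K14}) Let $(\fa_{i0},\ldots,\fa_{ie})$, $i\ge1$, be tuples of ideals on $X$ with $\fa_{i0}=\fm$. They have a \textit{generic limit} $(\sfa_0,\ldots,\sfa_e)$ on some $X_K$, with $\sfa_0=\fm_K$. Write $\fa_i(s)=\prod_j\fa_{ij}^{s_j}$ and $\sfa(s)=\prod_j\sfa_j^{s_j}$. For each $l$, there are infinitely many $i$ such that
\begin{equation}\label{eqn:limit}
\mld_P(X,\fa_i(s)\agl{l})=\mld_{P_K}(X_K,\sfa(s)\agl{l})\quad\text{for all }s\in\bR_{\ge0}^{e+1}.
\end{equation}
\item[(b)]
(\cite[Corollary 2.10]{dFM09}) A non-zero ideal $\fb\subset\fm$ satisfies $\lct(\fb+\fm^l)\le\lct\fb+3/l$.
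\item[(c)]
(\cite[Theorem 1.1]{dFEM10}) The lc thresholds of ideals on non-singular varieties of fixed dimension satisfy the ACC.
\end{enumerate}
The reduction below and the treatment of the klt case are those of \cite[Proposition 4.8, Theorem 5.1]{K15}, where the former is attributed to Musta\c{t}\u{a}.

\begin{proof}[Proof of Theorem \textup{\ref{thm:acc}}]
Take any sequence of germs as in the theorem. By completion, we regard them as $\bR$-ideals $\prod_{j\ge1}\fa_{ij}^{r_{ij}}$ on $X$, with minimal log discrepancies $m_i$. It suffices to find a subsequence on which the exponents and $m_i$ are constant.

The blow-up of $P$ shows that $\sum_jr_{ij}<2$, so the number of factors is less than $2/\min I$. Passing to a subsequence, we may assume that this number is a constant $e$ and that $m_i$ and all $r_{ij}$ are non-decreasing in $i$. Set $r_j=\lim_ir_{ij}$, $\rho_i=(0,r_{i1},\ldots,r_{ie})$ and $\rho=(0,r_1,\ldots,r_e)$. Take a generic limit as in (a), and pass to a further subsequence so that (\ref{eqn:limit}) holds whenever $l=i$.

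For a divisor $E$ centred at $P_K$, we have
\[
m_i\le\mld_P(X,\fa_i(\rho_i)\agl{i})\le a_E(X_K)-\sum_{j\ge1}r_{ij}\ord_E(\sfa_j+\fm_K^i).
\]
Letting $i\to\infty$, we see that all $\sfa_j$ are non-zero and that
\[
M:=\mld_{P_K}(X_K,\sfa(\rho))\ge\lim_im_i>1.
\]

We claim that if $\sfa(s)$ is lc, then so is $\fa_i(s)$ for large $i$. The $s$ for which $\sfa(s)$ is lc form a rational polyhedron, and log canonicity is a convex condition. So we may assume that $s$ is rational and non-zero. Choose $n\ge1$ with $ns$ integral, and regard $\fb_i=\fa_i(ns)$ as an ordinary ideal. The $\bR$-ideal $\fa_i(s)\agl{i}$ is lc by (\ref{eqn:limit}), and $\fa_i(ns)\agl{i}\subset\fb_i+\fm^i$. Hence $\lct\fb_i\ge1/n-3/i$ by (b). Then (c) forces $\lct\fb_i\ge1/n$ for large $i$, as claimed.

Next we show that for large $i$, every $E$ centred at $P$ satisfies
\begin{equation}\label{eqn:stable}
a_E(X,\fa_i(\rho))\ge M.
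\end{equation}
If $\sfa(\rho)$ is not klt, then $\sfa(\rho)\fm_K^M$ is lc by Proposition \ref{prp:dichotomy}. By the claim $\fa_i(\rho)\fm^M$ is lc for large $i$, which gives (\ref{eqn:stable}).

If $\sfa(\rho)$ is klt, fix $\tau>0$ such that $\sfa(\rho)^{1+\tau}$ is lc. Take $i$ so large that $\fa_i(\rho)^{1+\tau}$ is lc and $\tau r_ji\ge M$ for $1\le j\le e$. If $\ord_E\fa_{ij}\ge i$ for some $j\ge1$, then $a_E(X,\fa_i(\rho))\ge\tau\ord_E\fa_i(\rho)\ge M$. Otherwise (\ref{eqn:truncate}) and (\ref{eqn:limit}) give
\[
a_E(X,\fa_i(\rho))=a_E(X,\fa_i(\rho)\agl{i})\ge\mld_{P_K}(X_K,\sfa(\rho)\agl{i})\ge M.
\]

Finally, $\ord_E\fa_{ij}\ge1$ for every $E$ centred at $P$. So (\ref{eqn:stable}) yields
\[
M\le\mld_P(X,\fa_i(\rho))\le m_i-\sum_{j\ge1}(r_j-r_{ij})\le m_i\le M
\]
for large $i$. Therefore $m_i=M$ and $r_{ij}=r_j$ for all $j$.
\end{proof}

\end{document}
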